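\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newtheorem{thmintro}{Theorem}
\newtheorem{qst}[thmintro]{Question}

\title{Commutators in Hamiltonian groups of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a symplectic manifold which looks like $\C^n/\Gamma$ at infinity, where $n\geq 2$ and $\Gamma$ is a nontrivial finite group. We prove that the group of all Hamiltonian diffeomorphisms of $M$ is not perfect. For instance, the time-one map of the geodesic flow of the round sphere is not a product of commutators of Hamiltonian diffeomorphisms of $T^*S^2$. We also prove that the group of odd symplectomorphisms of $\R^{2n}$ is not perfect.
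\end{abstract}
\maketitle

\section{Introduction}
Commutators of compactly supported symplectomorphisms are well understood. By Banyaga's theorem \cite{Ban}, the Hamiltonian group of a closed connected symplectic manifold is simple, and hence perfect. On an open manifold, the Calabi invariant is the only obstruction to writing a compactly supported Hamiltonian diffeomorphism as a product of commutators of such maps.

Much less is known once the condition on supports is dropped. McDuff \cite{McD80} proved that the group of all volume-preserving diffeomorphisms of $\R^k$ is perfect for $k\geq 3$, and she asked whether the same holds for the group $\Symp(\R^{2n})$ of all symplectomorphisms \cite[Question 1.2]{McD04}. Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite[Corollary 1.9]{CGHS} showed that the symplectomorphism group of a plane of \emph{finite} area is not perfect. Their methods are specific to surfaces. We know of no earlier result, in either direction, for manifolds of dimension at least four with a complete convex end.

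We study McDuff's question for manifolds whose end is Euclidean up to a finite cover. Let $\Gamma<U(n)$ be a finite group acting freely on $\C^n\ssm\{0\}$. A symplectic manifold $M$ \emph{has end $\C^n/\Gamma$} if it is the union of a compact set and a closed subset symplectomorphic to $\{|z|\geq R\}/\Gamma$, for some $R>0$. Examples with $\Gamma$ nontrivial are $T^*S^2$, $T^*\R P^2$, the completed Milnor fibres of all ADE surface singularities, and the line bundles $\mathcal{O}(-k)$ over $\C P^{n-1}$ with $k\geq 2$. We write $\Ham(M)$ for the group of time-one maps of all Hamiltonian isotopies of $M$, with no restriction at infinity. If $H^1(M;\R)=0$, it consists of all symplectomorphisms which are symplectically isotopic to the identity. We settle the problem for every nontrivial $\Gamma$:

\begin{thmintro}\label{thm:main}
Let $M$ be a symplectic manifold with end $\C^n/\Gamma$, where $n\geq 2$ and $\Gamma$ is nontrivial. Then $\Ham(M)$ surjects onto $\R$, so it is not perfect. For $M=T^*S^2$, the time-one map of the geodesic flow of the round metric is not a product of commutators in $\Ham(M)$.
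\end{thmintro}

On Euclidean space, the same method gives a negative answer to the centrally symmetric version of McDuff's question. Call a map $f$ \emph{odd} if $f(-z)=-f(z)$. Every smooth function $h:[0,\infty)\to\R$ with $h(0)=0$ defines an odd symplectomorphism of $\C^n$, the \emph{twist}
\[\tau_h(z)=e^{2\pi i\,h'(\pi|z|^2)}z.\]

\begin{thmintro}\label{thm:odd}
For $n\geq 2$, the group of odd symplectomorphisms of $\R^{2n}$ surjects onto $\R$. If $h(a)/a$ is unbounded as $a\to\infty$, then $\tau_h$ is not a product of commutators of odd symplectomorphisms. On the other hand, every twist is a product of two commutators in $\Symp(\R^{2n})$.
\end{thmintro}

We do not settle the case of trivial $\Gamma$, which is the one McDuff asked about. The last statement of Theorem \ref{thm:odd} shows that our obstruction does not extend to it.

The proofs rest on a family of quasimorphisms $c_a$, all of defect at most one. The quasimorphism $c_a$ measures how much an equivariant isotopy of $\C^n$ twists the sphere $\{\pi|z|^2=a\}$. The family is bounded on any finite product of commutators, while $c_a(\tau_h)=h(a)/a$. To construct $c_a$, we use a displaceable Lagrangian sphere in $\C^n\times\C P^{n-1}$ due to Audin, Lalonde and Polterovich \cite{ALP}. Its Floer complex is acyclic, but the subcomplex of invariant chains is not.

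Families of quasimorphisms with a common bound on the defect were used to obstruct generation in big mapping class groups by Domat \cite{Dom} and by Domat, Fanoni and Hensel \cite{DFH}. See also \cite{CGHMSS} for area-preserving homeomorphisms. The passage from spectral invariants to quasimorphisms by duality is due to Entov and Polterovich \cite{EP}, and bounds on Lagrangian spectral norms coming from operations on Floer homology appear in \cite{KiS}. Our $c_a$ are nonhomogeneous relatives of Givental's nonlinear Maslov index \cite{Giv} and of its version for lens spaces \cite{GKPS}. Albers and Frauenfelder \cite{AF} used central symmetry in a similar way to obtain nonzero Rabinowitz Floer homology for star-shaped hypersurfaces.

Besides McDuff's, two natural questions remain.

\begin{qst}
Is the kernel of the homomorphism in Proposition \ref{prop:hom} equal to the commutator subgroup?
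\end{qst}

\begin{qst}
Is there a closed manifold $N$ of positive dimension for which $\Ham(T^*N)$ is perfect?
\end{qst}

\section{Preliminaries}
Hamiltonians are smooth and depend on a time $t\in[0,1]$. Our sign convention is $\omega(X_H,\cdot)=-dH$, and $H$ is \emph{complete} if it generates an isotopy $\varphi_H^t$ of the whole manifold. The \emph{reverse} of $H$ is $H^\rev_t=-H_{1-t}$. We denote by $H*K$ the concatenation of two Hamiltonians which vanish for $t$ near $0$ and $1$.

A real function $c$ on a group is a \emph{quasimorphism of defect at most $D$} if $|c(fg)-c(f)-c(g)|\leq D$ for all $f$ and $g$. Let $V$ be the space of continuous functions $[1,\infty)\to\R$ modulo the bounded ones. It is a rational vector space with the cardinality of the continuum, so as a group it is isomorphic to $\R$.

Fix $n\geq 2$. On $\C^n$ we use
\[\lambda=\tfrac12\sum_j(x_j\,dy_j-y_j\,dx_j),\qquad \omega_0=d\lambda,\qquad \rho(z)=\pi|z|^2,\qquad S=\{\rho=1\}.\]
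The twist $\tau_h$ is the time-one map of $h\circ\rho$. Let $\sigma$ be the Fubini--Study form on $\C P^{n-1}$ for which lines have area one, and set
\[(P,\Omega)=\bigl(\C^n\times\C P^{n-1},\,\omega_0\oplus(-\sigma)\bigr),\qquad L=\{(z,[z]) : z\in S\}.\]
Then $L$ is a Lagrangian sphere of dimension $d=2n-1$. As $L$ is $2$-connected, $\pi_2(P,L)=\pi_2(P)=\Z$, with a generator of area $1$ and Maslov index $2n$. So $L$ is monotone, with minimal Maslov number $2n\geq 4$.

We recall the Floer theory of $L$, with coefficients in $\Bbbk=\F_2$ or $\Bbbk=\Z$; see \cite{Oh93}, \cite{Zap} and \cite{LZ}. Over $\Z$, signs are determined by an orientation and a spin structure on $L$. Hamiltonians on $P$ will be compactly supported, and almost complex structures will be standard outside a compact set. The maximum principle for the projection to $\C^n$ then confines all curves to a compact set.

A \emph{chord} of $H$ is a trajectory $\gamma:[0,1]\to P$ with both ends on $L$. A \emph{cap} of $\gamma$ is a homotopy class of half-discs $w$ bounded by $\gamma$ and a path in $L$. The \emph{action} of $(\gamma,w)$ is
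\[\int_0^1H_t(\gamma(t))\,dt-\int w^*\Omega.\]
The set $\Spec(H)$ of all actions is closed and nowhere dense \cite{LZ}. If $\varphi^1_H(L)$ is transverse to $L$, we call $H$ \emph{nondegenerate}. In this case the capped chords form a basis of the $\Z$-graded Floer complex $C(H)$, which has finite rank in each degree. The \emph{level} of a chain is the largest action of a generator appearing in it, and the differential lowers levels. We will use the following properties.

\begin{itemize}
\item[(F1)] Changing caps by the generator of $\pi_2(P,L)$ is an automorphism of $C(H)$ which lowers degrees by $2n$ and actions by $1$.
\item[(F2)] Continuation maps $C(H)\to C(K)$ are chain homotopy equivalences. They raise levels by at most $\sup|H-K|$, up to an arbitrarily small error.
\item[(F3)] If $H'$ is a nondegenerate perturbation of $H*K$, there is a product $C_i(H)\otimes C_j(K)\to C_{i+j-d}(H')$. It is subadditive on levels, up to an error which tends to zero with the perturbation. There is a unit cycle $e_K\in C_d(K)$, and the product with $e_K$ is chain homotopic to a continuation map.
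\item[(F4)] The complex $C(H^\rev)$ is dual to $C(H)$, with the dual basis. A generator of degree $j$ and action $s$ corresponds to one of degree $d-j$ and action $-s$.
\item[(F5)] The complex $C(H)$ is acyclic, because a translation of $\C^n$ displaces $L$.
\item[(F6)] Suppose that $H$ is autonomous, restricts to a Morse function on $L$, and has been multiplied by a sufficiently small positive constant. Then the generators with action in $(-\frac12,\frac12)$ are exactly those of degrees $0,\dots,d$, and the subquotient they span computes $H_*(L;\Bbbk)$ (see \cite{Oh96}).
\end{itemize}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:odd}}

Fix a subgroup $G<U(n)$ of prime order $p$ acting freely on $\C^n\ssm\{0\}$. It acts on $P$ by $g(z,[w])=(gz,[gw])$, preserving $\Omega$ and $L$. We take $\Bbbk=\F_2$ if $p=2$, and $\Bbbk=\Z$ if $p$ is odd.

\begin{lemma}\label{lem:equivariant}
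Nondegenerate Hamiltonians are $C^\infty$-dense among the $G$-invariant Hamiltonians on $P$. For these, the auxiliary data can be chosen so that $C(H)$ is a complex of free $\Bbbk[G]$-modules, the unit cycles are invariant, and all maps and chain homotopies in \textup{(F1)--(F4)} are equivariant.
\end{lemma}

\begin{proof}
The group $G$ acts freely on $P^\circ=(\C^n\ssm\{0\})\times\C P^{n-1}$. The set $P'$ of all points with trivial stabilizer therefore contains $L$. It is preserved by equivariant flows, so it also contains every chord of an invariant Hamiltonian. Density follows from the usual transversality argument in the manifold $P'/G$. Moreover, $G$ permutes the capped chords freely, preserving degree and action.

We claim that generic invariant data are regular. The usual proof perturbs the data near a single point of a solution $u$. It carries over as soon as we can sum such a perturbation over $G$ without changing it along $u$.

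\underline{Case 1:} the data are allowed to depend on the point of the domain. This covers continuation maps, units, products and the homotopies between them. The solution $u$ sends all points $\zeta$ close to the boundary of the domain into $P'$. If a perturbation is supported close to $(\zeta,u(\zeta))$, its nontrivial translates vanish along the graph of $u$, as required.

\underline{Case 2:} $u$ is a nonstationary Floer strip, so the data depend only on $t$. Here we need a point $(s,t)$ which is regular in the usual sense and such that $u(s,t)$ is not in the closure of $gu(\R\times\{t\})$ for any $g\neq 1$. This is the situation treated by Khovanov and Seidel \cite[Section 5c]{KhS}. They consider an involution, but their argument applies to each $g$ separately. If the condition for $g$ fails on an open set, unique continuation shows that $gu$ is a translate of $u$ in the variable $s$. Then $g$ fixes the asymptotic chords of $u$, which is impossible. So the required points are dense.

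This proves the claim. For compactness, note that we only use moduli spaces of index at most two, while every nonconstant disc or sphere bubble lowers the index by at least $2n\geq 4$. Deleting the bubbles from a limit would thus leave a solution in a regular moduli space of negative dimension. Hence no bubbling occurs. In particular, we do not need the bubbles themselves to be regular.

So $G$ acts on all the moduli spaces which are counted, and this proves the lemma for $p=2$. If $p$ is odd, then $L/G$ is orientable and $H^2(L/G;\F_2)=0$, so $L/G$ is spin. We pull back an orientation and a spin structure to $L$. With this choice $G$ also preserves signs.
\end{proof}

For an invariant nondegenerate $H$, set
\[D(H)=C(H)^G\otimes\F_p.\]
The sums over $G$-orbits of generators form a basis of $D(H)$, so levels are defined on it.

\begin{lemma}\label{lem:tate}
For every $j\in\Z$ we have $H_j(D(H))\cong\F_p$. If a nonzero class in degree $0$ is represented by a cycle of level $s$, then a nonzero class in degree $-1$ is represented by a cycle of level at most $s$.
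\end{lemma}

\begin{proof}
Write $C=C(H)$ and $D=D(H)$. By Lemma \ref{lem:equivariant} and (F2), the homology groups of $C^G$ and of $D$ do not depend on $H$. To compute them, lift a Morse function from $L/G$ and extend it to an invariant Hamiltonian as in (F6). Then $C_0/\partial C_1\cong\Bbbk$. The action of $G$ on this group is trivial, as $\Bbbk$ has no automorphism of order $p$. By (F5),
\[\dots\to C_2\to C_1\to C_0\to\Bbbk\to 0\]
is a free resolution over $\Bbbk[G]$. Summation over $G$ identifies the coinvariants of $C$ with $C^G$. So for $j\geq 1$ we have
\[H_j(C^G)\cong H_j(G;\Bbbk)\qquad\text{and}\qquad H_j(D)\cong H_j(G;\F_p)\cong\F_p.\]
By (F1), it follows that $H_j(D)\cong\F_p$ for all $j\in\Z$. If $p$ is odd, it also follows that $H_j(C^G)$ is zero for all even $j$ and is $\F_p$ for all odd $j$.

Now let $H$ be arbitrary again, and let $x\in D_0$ be a cycle of level $s$ with $[x]\neq 0$.

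Suppose that $p=2$ and $G=\{1,g\}$. Since $C$ is acyclic, the connecting map of
\[0\to D\to C\xrightarrow{\,1+g\,}D\to 0\]
is an isomorphism. We can write $x=(1+g)y$ with $y$ of level $s$, and $\partial y$ is the cycle we need.

Suppose that $p$ is odd, and consider
\[0\to C^G\xrightarrow{\,p\,}C^G\to D\to 0.\]
The connecting map $H_0(D)\to H_{-1}(C^G)$ is injective, because $H_0(C^G)=0$. The reduction $H_{-1}(C^G)\to H_{-1}(D)$ is injective, because $p$ annihilates $H_{-1}(C^G)$. Lift $x$ to a chain $y\in C^G$ of level $s$. Then the reduction of $\frac1p\partial y$ is the cycle we need.
\end{proof}

Let $\ell_j(H)$ be the smallest level of a cycle representing a nonzero class in $H_j(D(H))$, and set $\ell=\ell_d$.

\begin{lemma}\label{lem:spectral}
The function $\ell$ extends to all compactly supported invariant Hamiltonians on $P$ in such a way that:
\begin{enumerate}
\item $|\ell(H)-\ell(K)|\leq\sup|H-K|$;
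\item $\ell(H)\in\Spec(H)$;
\item $\ell(H*K)\leq\ell(H)+\ell(K)$;
\item $\ell(H)+\ell(H^\rev)\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nondegenerate Hamiltonians, (1) follows from (F2) and (2) holds by definition. We extend $\ell$ by continuity. Property (2) passes to $C^\infty$-limits, because chords subconverge and the areas of different caps differ by integers. It is enough to prove (3) and (4) for nondegenerate Hamiltonians.

The product in (F3) restricts to invariant chains, and multiplication by $[e_K]$ is an isomorphism $H_d(D(H))\to H_d(D(H'))$. All three homology groups in degree $d$ are one-dimensional. So the product of any two nonzero classes of degree $d$ is nonzero, which gives (3).

By (F4) and the identification of invariants with coinvariants, $D(H^\rev)$ is dual to $D(H)$, with the dual basis. Now $\ell_0(H)\geq s$ if and only if the subcomplex of levels less than $s$ maps to zero in $H_0(D(H))$. This happens if and only if a nonzero class in $H^0(D(H))$ is represented by a cocycle vanishing on that subcomplex, that is, if and only if $\ell_d(H^\rev)\leq -s$. Therefore $\ell(H^\rev)=-\ell_0(H)$. Finally, Lemma \ref{lem:tate} and (F1) give
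\[\ell_0(H)\geq\ell_{-1}(H)=\ell_{2n-1}(H)-1=\ell(H)-1,\]
which proves (4).
\end{proof}

Let $\G$ be the group of time-one maps of complete $G$-invariant Hamiltonians on $\C^n$. Let $\widetilde\G$ be the group of the corresponding isotopies, up to smooth equivariant homotopy with fixed endpoints. These isotopies fix the origin, and we normalize Hamiltonians by $H_t(0)=0$.

\begin{prop}\label{prop:quasimorphism}
There is a quasimorphism $c:\widetilde\G\to\R$ of defect at most one with the following properties.
\begin{enumerate}
\item It is continuous along smooth families of isotopies.
\item Suppose that $\tilde f\in\widetilde\G$ ends at $f$, and let $A_f$ be the primitive of $\lambda-f^*\lambda$ which vanishes at the origin. Then $c(\tilde f)$ belongs to
\[\Spec(f):=\{A_f(z)+\eta \,:\, z\in S,\ \eta\in\R,\ f(z)=e^{2\pi i\eta}z\}.\]
\item Its value on the isotopy generated by $h\circ\rho$ is $h(1)$.
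\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ generate $\tilde f$. Choose a compactly supported radial function $\chi$ which is equal to $1$ near the compact set $\bigcup_t\varphi_H^t(S)$. Regard $\chi H$ as a Hamiltonian on $P$, and define
\[c(\tilde f)=\ell(\chi H).\]

We first compute the spectrum. The chords of $\chi H$ are the paths $t\mapsto(\varphi_H^t(z),[z])$, where $z\in S$ and $f(z)=e^{2\pi i\eta}z$ for some $\eta$. By Cartan's formula and our normalization,
\[A_f(z)=\int_0^1\bigl(H_t-\lambda(X_{H_t})\bigr)(\varphi_H^t(z))\,dt.\]
Close up the chord by the arc $s\mapsto e^{2\pi i(1-s)\eta}z$, along which $\lambda$ integrates to $-\eta$, and cap it inside $\C^n\times\{[z]\}$. By Stokes' theorem the action is $A_f(z)+\eta$. Other caps change this number by integers, so $\Spec(\chi H)=\Spec(f)$.

This set is nowhere dense and depends only on $f$. By Lemma \ref{lem:spectral}(1) and (2), $\ell(\chi H)$ is therefore constant when we interpolate linearly between two cutoffs. It is also constant along a homotopy of isotopies with fixed endpoints, for which a single cutoff can be used. So $c$ is well defined and satisfies (1) and (2).

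Products and inverses in $\widetilde\G$ are represented by concatenations and reverses. Applying Lemma \ref{lem:spectral} with $\chi=1$ on a large enough ball, we get
\begin{equation}\label{eq:ineq}
c(\tilde f\tilde g)\leq c(\tilde f)+c(\tilde g)\qquad\text{and}\qquad c(\tilde f)+c(\tilde f^{-1})\leq 1.
\end{equation}
Hence
\[c(\tilde g)\leq c(\tilde f^{-1})+c(\tilde f\tilde g)\leq 1-c(\tilde f)+c(\tilde f\tilde g),\]
and the defect is at most one.

By \eqref{eq:ineq}, the value of $c$ at the identity lies in $[0,\frac12]$. By (2) it is an integer, so it is zero. For $f=\tau_h$ we have $A_f=h(1)-h'(1)$ on $S$ and $\eta\in h'(1)+\Z$, so $\Spec(\tau_h)=h(1)+\Z$. Thus the value of $c$ on the isotopy generated by $s\,h\circ\rho$ differs from $s\,h(1)$ by an integer. This integer depends continuously on $s\in[0,1]$ and vanishes for $s=0$, which proves (3).
\end{proof}

Rescaling $c$ gives the family of quasimorphisms described in the introduction. We now combine its members into a homomorphism.

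\begin{prop}\label{prop:hom}
There is a surjective homomorphism $\Phi:\G\to V$ which sends each twist $\tau_h$ to the class of $a\mapsto h(a)/a$. It vanishes on all compactly supported elements of $\G$, and on all unitary maps which commute with $G$.
\end{prop}

\begin{proof}
For $a\geq 1$, set $f^a(z)=a^{-1/2}f(a^{1/2}z)$. This defines an automorphism of $\widetilde\G$, which replaces a Hamiltonian $H_t(z)$ by $a^{-1}H_t(a^{1/2}z)$. Let
\[c_a(\tilde f)=c(\tilde f^a).\]
Each $c_a$ has defect at most one, and $c_a(\tilde f)$ is continuous in $a$. So sending $\tilde f$ to the class of $a\mapsto c_a(\tilde f)$ is a homomorphism $\widetilde\G\to V$.

Suppose that the endpoint $f$ of $\tilde f$ is compactly supported; we make no such assumption on the isotopy. Then $A_f$ is equal to a constant $b$ outside a ball. For large $a$, the map $f^a$ is the identity on $S$ and $A_{f^a}=b/a$ on $S$. By Proposition \ref{prop:quasimorphism}, $c_a(\tilde f)-b/a$ is then an integer which depends continuously on $a$. So it is eventually constant, and $c_a(\tilde f)$ is bounded. This applies in particular to loops. The homomorphism therefore descends to a homomorphism $\Phi$ on $\G$ which vanishes on compactly supported maps.

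A unitary map commuting with $G$ has a skew-Hermitian logarithm commuting with $G$. It is thus the endpoint of an equivariant linear isotopy. Rescaling does not change this isotopy, so $\Phi$ vanishes on the map.

Finally, rescaling turns $h\circ\rho$ into $a^{-1}h(a\rho)$, on which $c$ takes the value $h(a)/a$. Every continuous function on $[1,\infty)$ is at bounded distance from a function of this form, so $\Phi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Take $G=\{\pm1\}$. The maps $z\mapsto f(tz)/t$ join any odd symplectomorphism $f$ to its derivative at the origin, and the linear symplectic group is connected. So $f$ is the endpoint of a smooth isotopy of odd symplectomorphisms starting at the identity. The Hamiltonian of such an isotopy is even. Hence $\G$ is the group of all odd symplectomorphisms, and the first two statements follow from Proposition \ref{prop:hom}.

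For the last statement, let
\[r=\frac{1+|z_2|^2}{1+|z_1|^2},\]
and choose a smooth function $\kappa$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. The Hamiltonians $\kappa(r)h(\rho)$ and $(1-\kappa(r))h(\rho)$ depend only on $|z_1|,\dots,|z_n|$. So their flows are complete and commute, and $\tau_h$ is the product of their time-one maps. These are supported in $\{r\leq 2\}$ and $\{r\geq 1\}$, and exchanging $z_1$ and $z_2$ sends the second set into the first. It is therefore enough to show that any symplectomorphism $f$ supported in $\{r\leq 2\}$ is a commutator.

On this set we have $x_2\leq\frac12(1+|z_2|^2)\leq 1+|z_1|^2$. The time-one map of $y_2(1+|z_1|^2)$ subtracts $1+|z_1|^2$ from $x_2$, so it sends the set into $\{x_2\leq 0\}$. In the $z_2$-plane, apply first $(x,y)\mapsto(x-y^2,y)$ and then
\[(x,y)\mapsto\Bigl(x+\frac{x^3}{3},\,\frac{y}{1+x^2}\Bigr).\]
Both maps are area-preserving diffeomorphisms, and together they send $\{x\leq 0\}$ into $\{|y|\leq 1\}$. After conjugating, we can thus assume that $f$ is supported in $\{|y_2|\leq 1\}$. Let $T$ be the translation by $3$ in the direction of $y_2$. The product $F=\prod_{k\geq 0}T^kfT^{-k}$ is locally finite, so it is a symplectomorphism, and $f=FTF^{-1}T^{-1}$.
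\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a subgroup of $\Gamma$ of prime order, and let $q:\{|z|\geq R\}\to M$ be the covering of the end. We say that $F\in\G$ is a \emph{lift} of $f\in\Ham(M)$ if $q\circ F=f\circ q$ outside some ball.

Lifts always exist. Let $H$ generate $f$, and let $\beta$ be a radial function on $\C^n$ which is $0$ for $|z|\leq R+1$ and $1$ for $|z|\geq R+2$. The Hamiltonian $K=\beta\cdot(H\circ q)$, extended by zero, is $G$-invariant. It is complete, because a trajectory escaping to infinity in finite time would eventually project to a trajectory of $H$ doing the same. Moreover, the points of $M$ whose $H$-trajectories meet a given compact set form a compact set. So for large $|z|$ the trajectory of $q(z)$ stays in $q(\{|z|>R+2\})$, and $\varphi_K^1$ is a lift of $f$.

Suppose that $F$ and $F'$ are two lifts of $f$. The complement of a ball is connected, so there is $\gamma\in\Gamma$ with $F'=\gamma F$ outside some ball. Since $F$ and $F'$ are both $G$-equivariant, $\gamma$ commutes with $G$. Then $(F')^{-1}\gamma F$ is a compactly supported element of $\G$, and $\Phi(F)=\Phi(F')$ by Proposition \ref{prop:hom}. A product of lifts is a lift of the product, so $f\mapsto\Phi(F)$ is a well-defined homomorphism
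\[\Ham(M)\to V\cong\R.\]

For every $h$, the function $h\circ\rho$ descends to the end of $M$ and can be cut off to give a complete Hamiltonian on $M$. Its time-one map has $\tau_h$ as a lift, so the homomorphism is surjective.

It remains to consider $T^*S^2$. The complement of the zero section is symplectomorphic to $(\C^2\ssm\{0\})/\{\pm1\}$, in such a way that the length of a covector in the round metric is a positive multiple of $\rho$. So the time-one map of the geodesic flow lifts to $\tau_h$, where $h(a)$ is a positive multiple of $a^2$. As $h(a)/a$ is unbounded, this map has nonzero image in the abelian group $V$, and it is not a product of commutators.
\end{proof}

\end{document}
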